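\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Div}{div}

\title{A short construction of sticky reflected diffusions\\ from every starting point}
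\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grothaus and Vo{\ss}hall showed that sticky reflected distorted Brownian motion in a bounded $C^2$-domain, with or without boundary diffusion, can be started at every point where its densities are positive. The process is $\mathcal L^p$-strong Feller, solves the expected SDE and spends a positive fraction of time on the boundary. We give a short proof of this theorem. De Giorgi--Nash--Moser theory and the regularity theorems for Wentzell problems are replaced by one $L^2$-estimate, obtained by differentiating in tangential directions. The behavior of the paths at time zero follows from time reversal, so that no general construction theorem for $\mathcal L^p$-strong Feller processes is needed. The $L^p$-condition on the drift is used only for the absolute convergence of the drift integral at time zero.
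\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge1$, be a bounded domain with $C^2$-boundary $\Gamma$. We study weak solutions of
\begin{equation}\label{SDE}
\begin{split}
d\X_t={}&\one_\Omega(\X_t)\Big(dB_t+\tfrac12\nabla\ln\alpha(\X_t)\,dt\Big)
-\tfrac12\one_\Gamma(\X_t)\frac{\alpha}{\beta}(\X_t)\,n(\X_t)\,dt\\
&+\delta\,\one_\Gamma(\X_t)\Big(P(\X_t)\,dB_t-\tfrac12\kappa(\X_t)n(\X_t)\,dt
+\tfrac12\nabla_\Gamma\ln\beta(\X_t)\,dt\Big),\\
\X_0={}&x.
\end{split}
\end{equation}
Here $n$ is the outward normal, $P$ the tangential projection and $\kappa$ the mean curvature of $\Gamma$. The densities $\alpha$ and $\beta$ are continuous and may have zeros. The parameter $\delta\in\{0,1\}$ switches the diffusion along $\Gamma$ off or on. A solution is pushed back into $\Omega$ by a drift of finite size and therefore spends a positive amount of time on $\Gamma$.

Boundary conditions of this type go back to \cite{Fel52} and \cite{Wen59}. For Lipschitz drifts, sticky diffusions are constructed in \cite[Chap.~IV, Sect.~7]{IW89} and \cite{Gra88}. In \cite{GV18} a strong Feller process on the orthant is obtained by a Girsanov transformation. For singular drifts, Grothaus and Vo{\ss}hall construct in \cite[Theorem~5.9]{GV14} an $\mathcal L^p$-strong Feller diffusion which solves \eqref{SDE} and is sticky for every starting point outside the zero set of the densities (see \cite{GV17} for the journal version). Their proof has three parts. Continuity of the $L^p$-resolvent is obtained by adapting \cite{Nit11} for $\delta=0$, which rests on the De Giorgi--Nash--Moser theorem, and \cite{War13} for $\delta=1$. The process is then provided by the construction theorem of \cite{BGS13}. Ergodicity is derived from the irreducibility of parts of three Dirichlet forms. Later work includes a priori estimates for more general Wentzell problems \cite{ANPS19,LV26} and functional inequalities for the process \cite{Wan25}. We are not aware of a different proof of the theorem.

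The proof given here uses none of these results. It rests on two observations. First, after flattening $\Gamma$ and freezing the coefficients, the resolvent equation is invariant under translations in $d-1$ directions. This alone forces the energy in a cube of radius $r$ to decay like $r^{d-1}$, whereas Morrey's lemma only asks for an exponent above $d-2$. One estimate thus covers interior and boundary points and both values of $\delta$. It shows that the semigroup maps $L^2$ to continuous functions, with a local bound of order $t^{-d}$. Second, the $q$-th moment of an increment of the stationary process is of order $t^{q/2}$. For large $q$ this absorbs the factor $t^{-d}$, and so the paths converge to their starting point as $t\downarrow0$.

The individual techniques are known. Freezing of coefficients is the method of Morrey and Campanato, see \cite[Chap.~III]{Gia83}. Tangential differentiation combined with a Sobolev inequality in the tangential variables is familiar from laminates \cite{CKV86,Don12}. The transfer of path properties from the stationary process to positive times is taken from \cite{AKR03}, see also \cite{BGS13,ST17}, where time zero is treated by means of resolvents and supermartingales. The time reversal argument is due to Lyons and Zheng \cite{LZ88}, see also \cite{Tak89}. The drift is estimated by Stampacchia's truncation method \cite{Sta65}, and ergodicity follows from the classical zero-one argument for bounded harmonic functions.

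Section~\ref{secprel} fixes the notation and states the textbook results we use. Sections~\ref{secform} and \ref{secstat} treat the Dirichlet form and its stationary process. The strong Feller property is proved in Section~\ref{secfeller}, and the process with an arbitrary starting point is constructed and analyzed in Section~\ref{secpoint}.

The main result is Theorem~\ref{main}. The zero set of the densities has to include the zeros of $\alpha$ on $\Gamma$, as it implicitly does in the proof in \cite{GV14}. Remark~\ref{remzero} shows that the theorem is false otherwise.

\section{Preliminaries}\label{secprel}

\subsection{General notation}

We write $\lambda$ for the Lebesgue measure on $\Omega$ and $\sigma$ for the surface measure on $\Gamma$ (the counting measure if $d=1$). If $\delta=1$, then $d\ge2$. The euclidean scalar product is $(\cdot,\cdot)$ and $I$ is the identity matrix. On $\Gamma$ we set $P=I-nn^t$, $\nabla_\Gamma=P\nabla$ and $\kappa=\Div_\Gamma n$, so that
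\begin{equation}\label{LB}
\Div_\Gamma\nabla_\Gamma f=\Tr(P\nabla^2f)-\kappa\,(n,\nabla f),\qquad f\in C^2(\cO).
\end{equation}
The matrix
\[
A:=\one_\Omega I+\delta\,\one_\Gamma P
\]
is an orthogonal projection at every point of $\cO$. On path spaces, $\X_t$ denotes the coordinate process, $(\mathcal F_t)$ its filtration and $\Theta_t$ the shift. The constant $C$ may change from line to line.

\subsection{Results from the literature}

Besides the Sobolev and trace theorems, Kolmogorov's extension theorem, Birkhoff's ergodic theorem and basic stochastic calculus, we use the following two results.

\begin{theorem}[Fukushima, {\cite[Theorems~7.2.2 and 4.2.1]{FOT94}}]\label{fukushima}
Let $\mu$ be a probability measure with full support on a compact metric space $S$. Let $(\E,D(\E))$ be a regular, local, symmetric Dirichlet form on $L^2(S;\mu)$ whose semigroup satisfies $T_t1=1$, and let $N\subset S$ be closed and of capacity zero. Then $\mu(N)=0$, and there is a probability measure $\PP_\mu$ on $C([0,\infty),S\setminus N)$ such that
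\begin{equation}\label{fdd}
\EE_\mu\big[f_0(\X_0)f_1(\X_{t_1})\cdots f_k(\X_{t_k})\big]
=\int f_0\,T_{t_1}\big(f_1T_{t_2-t_1}(f_2\cdots T_{t_k-t_{k-1}}f_k)\big)\,d\mu
\end{equation}
for $0<t_1<\dots<t_k$ and bounded measurable $f_0,\dots,f_k$.
\end{theorem}

By \eqref{fdd}, $\X$ is a stationary, reversible Markov process under $\PP_\mu$. The theorem gives no information about a prescribed starting point.

\begin{theorem}[Morrey, {\cite[Theorem~7.19]{GT01}}]\label{morrey}
Let $V\subset\R^d$ be open, $u\in H^{1,1}(V)$ and $0<\gamma\le1$. Suppose that $\int_{B}|\nabla u|\,dy\le C_0r^{d-1+\gamma}$ for every ball $B\subset V$, where $r$ is the radius of $B$. Then $u$ has a continuous version, and its oscillation on each such ball is at most $C(d,\gamma)\,C_0r^\gamma$.
\end{theorem}

\section{The Dirichlet form and the stationary process}\label{secform}

\begin{condition}\label{condcont}
The functions $\alpha,\beta\in C(\cO)$ satisfy $\alpha>0$ $\lambda$-a.e., $\beta>0$ $\sigma$-a.e.\ and $\sqrt\alpha\in H^{1,2}(\Omega)$. If $\delta=1$, then also $\sqrt\beta\in H^{1,2}(\Gamma)$.
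\end{condition}

The measure $\mu:=\alpha\lambda+\beta\sigma$ has full support on $\cO$. Multiplying $\alpha$ and $\beta$ by a common constant, we may assume $\mu(\cO)=1$. Define
\[
Df:=A\nabla f,\qquad \E(f,g):=\frac12\int_{\cO}(Df,Dg)\,d\mu,\qquad f,g\in C^1(\cO),
\]
and $\E_1(f,g):=\E(f,g)+\int fg\,d\mu$.

\begin{proposition}
Under Condition~\ref{condcont} this form is closable on $L^2(\mu)$. Its closure $(\E,D(\E))$ is a regular, local, symmetric Dirichlet form, and its semigroup satisfies $T_t1=1$.
\end{proposition}

\begin{proof}
Let $f_j\in C^1(\cO)$ with $f_j\to f$ and $Df_j\to F$ in $L^2(\mu)$. The sets $\Omega\cap\{\alpha>0\}$ and $\Gamma\cap\{\beta>0\}$ carry $\mu$, and on them the convergence holds in $L^2_{\rm loc}(\lambda)$ and $L^2_{\rm loc}(\sigma)$ respectively. Hence $F$ is the weak gradient of $f$ on the first set. On the second set it is the weak gradient along $\Gamma$ if $\delta=1$, and zero if $\delta=0$. So $Df:=F$ is determined by $f$, and it vanishes on every open set on which $f$ vanishes. This gives closability and locality. By the chain rule, $\E(\chi\circ f,\chi\circ f)\le\E(f,f)$ for $f\in C^1(\cO)$ and $\chi\in C^1(\R)$ with $0\le\chi'\le1$. Thus the form is Markovian, and so is its closure \cite[Theorem~3.1.1]{FOT94}. Finally, $C^1(\cO)$ is dense in $C(\cO)$, and $\E(1,1)=0$.
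\end{proof}

Let $L$ be the generator of $(T_t)$ and $G_1:=(1-L)^{-1}$. Set
\[
\Xi:=\{x\in\cO:\alpha(x)=0\}\cup\{x\in\Gamma:\beta(x)=0\},\qquad \cO_1:=\cO\setminus\Xi .
\]

\begin{condition}\label{condcap}
The closed set $\Xi$ has capacity zero with respect to $\E$.
\end{condition}

Conditions~\ref{condcont} and \ref{condcap} are assumed from now on. By Theorem~\ref{fukushima} we have $\mu(\Xi)=0$, and we obtain the stationary law $\PP_\mu$ on $C([0,\infty),\cO_1)$.

\section{Analysis of the stationary process}\label{secstat}

Equation \eqref{SDE} reads $d\X_t=A(\X_t)\,dB_t+b(\X_t)\,dt$, where
\[
b:=\frac12\Big(b_0-\one_\Gamma\Big(\frac\alpha\beta+\delta\kappa\Big)n\Big),\qquad
b_0:=\one_\Omega\frac{\nabla\alpha}{\alpha}+\delta\,\one_\Gamma\frac{\nabla_\Gamma\beta}{\beta}.
\]
As the square of a bounded $H^{1,2}$-function, $\alpha$ belongs to $H^{1,2}(\Omega)$. Likewise $\beta\in H^{1,2}(\Gamma)$ if $\delta=1$. Hence $|b|\in L^1(\mu)$.

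\begin{lemma}\label{lemmart}
Under $\PP_\mu$, the process $M_t:=\X_t-\X_0-\int_0^tb(\X_s)\,ds$ is a continuous martingale with $\langle M^i,M^j\rangle_t=\int_0^tA_{ij}(\X_s)\,ds$.
\end{lemma}

\begin{proof}
For $f\in C^2(\cO)$ put $L_0f:=\frac12\Tr(A\nabla^2f)+(b,\nabla f)\in L^1(\mu)$. For $g\in C^1(\cO)$, the divergence theorems on $\Omega$ and $\Gamma$ give
\[
2\E(f,g)=-\int_\Omega g\Div(\alpha\nabla f)\,d\lambda+\int_\Gamma g\,\alpha\,(n,\nabla f)\,d\sigma
-\delta\int_\Gamma g\Div_\Gamma(\beta\nabla_\Gamma f)\,d\sigma .
\]
By \eqref{LB} this says $\E(f,g)=-\int g\,L_0f\,d\mu$. The identity extends to bounded $g\in D(\E)$. Indeed, let $g_j\in C^1(\cO)$ converge to $g$ in $D(\E)$ and $\mu$-a.e., and let $\chi\in C_c^1(\R)$ be the identity near $[-\|g\|_\infty,\|g\|_\infty]$. Then $\chi(g_j)\to g$ boundedly a.e.\ and $\chi'(g_j)Dg_j\to Dg$ in $L^2(\mu)$.

For bounded measurable $h$ we therefore have
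\[
\int(T_tf-f)\,h\,d\mu=-\int_0^t\E(f,T_sh)\,ds=\int_0^t\!\!\int L_0f\;T_sh\,d\mu\,ds .
\]
This means that $M^f_t:=f(\X_t)-f(\X_0)-\int_0^tL_0f(\X_s)\,ds$ satisfies $\EE_\mu[h(\X_0)M_t^f]=0$. By stationarity and the Markov property, $M^f$ is a martingale. The choice $f=x_i$ gives $M^i$. For $f=x_ix_j$ we have $L_0f=A_{ij}+x_ib_j+x_jb_i$, and comparison with It\^o's formula for $\X^i\X^j$ gives the bracket.
\end{proof}

\begin{lemma}\label{lemmom}
For $q\ge2$ and $t>0$ we have $\EE_\mu\sup_{s\le t}|\X_s-\X_0|^q\le C(d,q)\,t^{q/2}$.
\end{lemma}

\begin{proof}
Evaluating $M$ along the reversed path $(\X_{t-s})_{s\le t}$ gives
\[
\widehat M_s=\X_{t-s}-\X_t-\int_{t-s}^tb(\X_r)\,dr,\qquad s\le t .
\]
By reversibility, $\widehat M$ has the law of $(M_s)_{s\le t}$. The drift cancels in
\[
2(\X_s-\X_0)=M_s+\widehat M_{t-s}-\widehat M_t .
\]
Since $\langle M^i\rangle_t\le t$, the claim follows from the Burkholder--Davis--Gundy inequality.
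\end{proof}

\section{$\mathcal L^p$-strong Feller properties}\label{secfeller}

\subsection{Constant coefficients on the half-space}

Write the points of $H:=\R^{d-1}\times[0,\infty)$ as $y=(y',y_d)$. Let $H^+:=\{y_d>0\}$, $H^0:=\{y_d=0\}$ and
\[
m:=dy'\otimes(dy_d+\eps_0),
\]
where $\eps_0$ is the unit mass at $0$. We collect a function and the derivatives which enter its energy in the vector
\[
Ju:=\begin{cases}(u,\partial_1u,\dots,\partial_du)&\text{on }H^+,\\
(u,\delta\partial_1u,\dots,\delta\partial_{d-1}u,0)&\text{on }H^0.\end{cases}
\]
Let $J'u$ be $Ju$ with the first entry replaced by $0$, so that $J(\eta u)=\eta Ju+uJ'\eta$. For $z\in H$ put
\[
Q_r=Q_r(z):=\{y\in H:|y-z|_\infty<r\},\qquad \|\cdot\|_r:=\|\cdot\|_{L^2(Q_r;m)} .
\]
Let $W(Q_r)$ and $W_0(Q_r)$ be the completions of $C^1(\overline{Q_r})$ and $C_c^1(Q_r)$ in the norm $\|Ju\|_r$. As in Section~\ref{secform}, they are subspaces of $L^2(Q_r;m)$, and $J'u$ consists of weak derivatives. Note that $Q_r$ is relatively open in $H$, so functions in $C^1_c(Q_r)$ need not vanish on $H^0$. They do vanish at the top of $Q_r$, whence $|\phi(y)|^2\le2r\int|\partial_d\phi(y',s)|^2\,ds$. Integration with respect to $m$ gives
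\begin{equation}\label{poincare}
\|\phi\|_r^2\le6r\,\|J\phi\|_r^2,\qquad \phi\in W_0(Q_r),\ r\le1 .
\end{equation}

\begin{lemma}\label{lemdecay}
Let $a_0$ be a symmetric matrix function on $H$ with eigenvalues in $[\Lambda^{-1},\Lambda]$, which is constant on $H^+$ and constant on $H^0$. Suppose that $v\in W(Q_r)$ satisfies
\begin{equation}\label{frozen}
\int(a_0Jv,J\phi)\,dm=0\qquad\text{for all }\phi\in W_0(Q_r).
\end{equation}
Then $\|Jv\|_{\theta r}^2\le C(d,\Lambda)\,\theta^{d-1}\|Jv\|_r^2$ for $0<\theta\le\frac12$.
\end{lemma}

\begin{proof}
For $d=1$ there is nothing to prove. Otherwise, let $\tilde v$ be the convolution of $v$ in $y'$ with a mollifier supported in $\{|y'|<r/4\}$. Since $a_0$, $m$ and $J$ are invariant under translations in $y'$, the function $\tilde v$ and all its derivatives $\partial^\gamma\tilde v$ with respect to $y'$ belong to $W(Q_{3r/4})$ and solve \eqref{frozen} in $Q_{3r/4}$. Moreover, $\|J\tilde v\|_{3r/4}\le\|Jv\|_r$.

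Let $w$ be one of these functions, $i<d$, and $\eta\in C_c^1(Q_{3r/4})$. Testing the equation for $\partial_iw$ with $\eta^2\partial_iw$ and using the Cauchy--Schwarz inequality, we get
\[
\|\eta\,J\partial_iw\|_{3r/4}\le2\Lambda^2\,\|\partial_iw\;J'\eta\|_{3r/4}.
\]
Now $|\partial_iw|\,|J'\eta|\le|Jw|\,|\nabla\eta|$. Indeed, $\partial_iw$ is an entry of $Jw$, except on $H^0$ in the case $\delta=0$, where $J'\eta=0$. Choosing for $\eta$ a cutoff function, we find
\[
\|J\partial_iw\|_s\le C(s'-s)^{-1}\|Jw\|_{s'},\qquad 0<s<s'\le3r/4 .
\]
At most $d-1$ applications, with equally spaced radii between $r/2$ and $3r/4$, yield
\begin{equation}\label{tangential}
r^{|\gamma|}\,\|\partial^\gamma J\tilde v\|_{r/2}\le C\|Jv\|_r,\qquad|\gamma|\le d-1 .
\end{equation}

On an interval of length $r$ one has $\sup|h|^2\le2r^{-1}\int(|h|^2+r^2|h'|^2)$. We apply this in each of the variables $y_1,\dots,y_{d-1}$ and obtain, for $m$-a.e.\ $y\in Q_{r/2}$,
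\[
|J\tilde v(y)|^2\le Cr^{1-d}\sum_{|\gamma|\le d-1}r^{2|\gamma|}
\int_{|\xi-z'|_\infty<r/2}|\partial^\gamma J\tilde v(\xi,y_d)|^2\,d\xi .
\]
The right side does not depend on $y'$. Integration over $Q_{\theta r}$ therefore produces the factor $(2\theta r)^{d-1}$, and \eqref{tangential} gives $\|J\tilde v\|_{\theta r}^2\le C\theta^{d-1}\|Jv\|_r^2$. It remains to let the mollifier tend to the Dirac measure.
\end{proof}

\subsection{Continuity of the semigroup}

Every $x\in\cO_1$ has a compact neighborhood $K_x=\Psi(\overline{Q_{2R}(z_0)})$ in $\cO_1$, where $R\le1$ and $\Psi$ is a $C^2$-diffeomorphism with $\Psi(z_0)=x$, under which $H^+$ corresponds to $\Omega$ and $H^0$ to $\Gamma$. For $x\in\Omega$ we take a translation and a cube away from $H^0$. For $x\in\Gamma$ we write $\Omega$ locally as $\{x_d<\varphi(x')\}$ and take $\Psi(y)=(y',\varphi(y')-y_d)$. We identify functions on $K_x$ with functions on the cube. Then $\mu=c\,m$, every $u\in D(\E)$ restricts to an element of $W(Q_{2R}(z_0))$, and
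\begin{equation}\label{chart}
\big(u\phi+\tfrac12(Du,D\phi)\big)\,d\mu=(aJu,J\phi)\,dm .
\end{equation}
Explicitly, if $g_\Gamma$ denotes the metric of $\Gamma$ in the coordinates $y'$, then
\begin{align*}
c&=\alpha\,|\det\Psi'|,& a&=c\,\diag\big(1,\tfrac12((\Psi')^t\Psi')^{-1}\big)&&\text{on }H^+,\\
c&=\beta\sqrt{\det g_\Gamma},& a&=c\,\diag\big(1,\tfrac12g_\Gamma^{-1},1\big)&&\text{on }H^0 .
\end{align*}
Since $K_x\cap\Xi=\emptyset$, the function $c$ and the eigenvalues of $a$ lie in some interval $[\Lambda^{-1},\Lambda]$. Moreover, $a$ is uniformly continuous on each of the two parts of the cube.

\begin{proposition}\label{propreg}
For $f\in L^2(\mu)$ the function $(G_1)^df$ has a continuous version on $\cO_1$. For compact $K\subset\cO_1$ this version satisfies $\sup_K|(G_1)^df|\le C_K\|f\|_{L^2(\mu)}$.
\end{proposition}

\begin{proof}
Continuous versions are unique, because $\mu$ has full support. So it suffices to argue near a fixed point $x$, in the above coordinates. We consider cubes $Q_r=Q_r(z)$ with $z\in Q_R(z_0)$ and $r\le R$. No constant will depend on $z$, $r$ or $f$.

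\emph{Step 1: Freezing the coefficients.} Let $h\in L^2(\mu)$ and $u=G_1h$. By \eqref{chart},
\[
\int(aJu,J\phi)\,dm=\int h\phi\,c\,dm\qquad\text{for all }\phi\in W_0(Q_r).
\]
Evaluating $a$ at one point of each part of $Q_r$, we obtain $a_0$ as in Lemma~\ref{lemdecay} with $|a-a_0|\le\omega(r)$ on $Q_r$, where $\omega$ does not depend on $z$ and $\omega(r)\to0$ as $r\to0$. Let $w$ be the orthogonal projection of $u$ onto $W_0(Q_r)$ for the scalar product $\int_{Q_r}(a_0J\cdot,J\cdot)\,dm$. Then $v:=u-w$ solves \eqref{frozen}, and $\|Jv\|_r\le\Lambda\|Ju\|_r$. By \eqref{poincare},
\begin{align*}
\Lambda^{-1}\|Jw\|_r^2\le\int(a_0Ju,Jw)\,dm&=\int((a_0-a)Ju,Jw)\,dm+\int hw\,c\,dm\\
&\le\big(\omega(r)\|Ju\|_r+\Lambda\sqrt{6r}\,\|h\|_r\big)\|Jw\|_r .
\end{align*}
Together with Lemma~\ref{lemdecay} for $v$, this gives a constant $C_1=C_1(d,\Lambda)$ such that
\[
\|Ju\|_{\theta r}^2\le C_1\big(\theta^{d-1}+\omega(r)^2\big)\|Ju\|_r^2+C_1r\|h\|_r^2,\qquad 0<\theta\le\tfrac12 .
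\]
Fix $\theta\le\frac12$ with $C_1\sqrt\theta\le\frac14$, and then $r_0\le R$ with $\omega(r)^2\le\theta^{d-1}$ for $r\le r_0$. We arrive at
\begin{equation}\label{onestep}
\|Ju\|_{\theta r}^2\le\tfrac12\theta^{d-3/2}\|Ju\|_r^2+C_1r\|h\|_r^2,\qquad r\le r_0 .
\end{equation}

\emph{Step 2: Iteration.} Let $\|f\|_{L^2(\mu)}\le1$ and $u_k:=(G_1)^kf$. We claim that
\begin{equation}\label{growth}
\|Ju_k\|_r^2\le Cr^{k-3/2}\qquad\text{for }r\le R\text{ and }k=1,\dots,d .
\end{equation}
For all $k\ge1$ we have $\|Ju_k\|_r^2\le\Lambda\E_1(u_k,u_k)\le\Lambda$, which settles $k=1$. Assume \eqref{growth} for some $k\le d-1$ and put $\psi(r):=r^{1/2-k}\|Ju_{k+1}\|_r^2$. Since $\|u_k\|_r\le\|Ju_k\|_r$, inequality \eqref{onestep} with $h=u_k$ gives
\[
\psi(\theta r)\le\tfrac12\theta^{d-1-k}\psi(r)+C\le\tfrac12\psi(r)+C,\qquad r\le r_0 .
\]
On $[\theta r_0,R]$ we have $\psi\le C':=\Lambda(\theta r_0)^{1/2-k}$. Hence $\psi\le\max\{C',2C\}$ on $(0,R]$, which is \eqref{growth} for $k+1$.

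\emph{Step 3: Continuity.} Restrict $u_d$ to $H^+$ and, if $x\in\Gamma$, extend it evenly across $H^0$. This yields an $H^{1,2}$-function $u$ on $V:=\{y\in\R^d:|y-z_0|_\infty<R\}$. By \eqref{growth} and the Cauchy--Schwarz inequality, $\int_B|\nabla u|\,dy\le Cr^{d-3/4}$ for every ball $B\subset V$ of radius $r$. By Theorem~\ref{morrey} with $\gamma=\frac14$, the function $u$ has a continuous version whose oscillation on $\{|y-z_0|<R\}$ is at most $C$. Since $\|u\|_{L^2(V)}\le C$, this version is bounded by a constant there. Finally, the values of $u_d$ on $H^0$ are the Sobolev trace of its values on $H^+$, because this is true for $C^1$-functions and is preserved under limits in $W(Q_{2R}(z_0))$. So the continuous version agrees with $u_d$ almost everywhere on $H^0$ as well.
\end{proof}

\begin{corollary}\label{corkernel}
For $t>0$ and $x\in\cO_1$ there are probability densities $\pi_t^x\in L^2(\mu)$ such that, for every $f\in L^2(\mu)$,
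\[
p_tf(x):=\int f\,\pi_t^x\,d\mu
\]
is a continuous version of $T_tf$ on $\cO_1$. They satisfy $T_s\pi_t^x=\pi^x_{t+s}$ and, for compact $K\subset\cO_1$,
\begin{equation}\label{kernelbound}
\|\pi_t^x\|_{L^2(\mu)}\le C_K\,t^{-d},\qquad x\in K,\ 0<t\le1 .
\end{equation}
\end{corollary}

\begin{proof}
We have $T_t=(G_1)^d(1-L)^dT_t$, and the spectral theorem gives
\[
\|(1-L)^dT_t\|\le\sup_{s\ge0}(1+s)^de^{-ts}\le C(t\wedge1)^{-d}.
\]
By Proposition~\ref{propreg}, $T_tf$ has a continuous version $p_tf$, and $f\mapsto p_tf(x)$ is a bounded linear functional on $L^2(\mu)$. Its Riesz representative $\pi_t^x$ satisfies \eqref{kernelbound}. The relations $p_t1=1$, $p_t(T_sf)=p_{t+s}f$ and $p_tf\ge0$ for $f\ge0$ hold $\mu$-a.e., and hence everywhere on $\cO_1$ by continuity. As $T_s$ is symmetric, they give the remaining assertions.
\end{proof}

\section{The process for every starting point}\label{secpoint}

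\subsection{Construction}

\begin{proposition}\label{propprocess}
There are probability measures $\PP_x$, $x\in\cO_1$, on $C([0,\infty),\cO_1)$ with $\PP_x(\X_0=x)=1$, under which $\X$ is a strong Markov process with transition semigroup $(p_t)_{t>0}$. For $\eps>0$ and measurable $F\ge0$ they satisfy
\begin{equation}\label{entrance}
\EE_x\big[F(\X_{\eps+\cdot})\big]=\EE_\mu\big[\pi_\eps^x(\X_0)\,F(\X)\big].
\end{equation}
\end{proposition}

\begin{proof}
Formula \eqref{entrance} defines a law on $C([\eps,\infty),\cO_1)$ for each $\eps>0$. These laws are consistent by \eqref{fdd} and $T_s\pi_\eps^x=\pi_{\eps+s}^x$. Since the path spaces are Polish, Kolmogorov's theorem gives a law $\PP_x$ on $C((0,\infty),\cO_1)$ which satisfies \eqref{entrance}. We have to show that $\X_t\to x$ almost surely as $t\downarrow0$.

Let $K\subset\cO_1$ be compact, $x\in K$, $t\le1$ and $S_t:=\sup_{t\le s\le2t}|\X_s-\X_t|$. By \eqref{entrance}, \eqref{kernelbound} and Lemma~\ref{lemmom},
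\[
\EE_x\big[S_t^{4d}\big]\le\|\pi_t^x\|_{L^2(\mu)}\Big(\EE_\mu\sup_{s\le t}|\X_s-\X_0|^{8d}\Big)^{1/2}\le C_K\,t^{-d}\,t^{2d}.
\]
Hence $\EE_xS_t\le C_Kt^{1/4}$ and $\EE_x\sum_{j\ge1}S_{2^{-j}t}\le C_Kt^{1/4}$. So the limit $\X_0:=\lim_{t\downarrow0}\X_t$ exists in $\cO$ almost surely, and
\[
\sup_{x\in K}\EE_x|\X_t-\X_0|\le C_K\,t^{1/4}.
\]
For a Lipschitz function $f$ on $\cO$ it follows that $p_tf(x)\to\EE_xf(\X_0)$ locally uniformly in $x\in\cO_1$. The limit is therefore continuous in $x$. It equals $f$ almost everywhere, since $T_tf\to f$ in $L^2(\mu)$. Thus $\EE_xf(\X_0)=f(x)$ for every $x\in\cO_1$, and the choice $f=|\cdot-x|$ gives $\PP_x(\X_0=x)=1$.

By \eqref{entrance} and \eqref{fdd}, the finite-dimensional distributions of $\PP_x$ are those of a Markov process with transition semigroup $(p_t)$. The paths are continuous and $p_t$ preserves $C_b(\cO_1)$. The usual approximation of stopping times from above thus gives the strong Markov property.
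\end{proof}

Note that $\PP_\mu=\int\PP_x\,\mu(dx)$, since both sides satisfy \eqref{fdd}.

\subsection{Solution to the SDE}

\begin{proposition}\label{propSDE}
Let $x\in\cO_1$. On an extension of the probability space there is a $d$-dimensional Brownian motion $B$ such that $\PP_x$-almost surely
\begin{equation}\label{solution}
\X_t=x+\int_0^tA(\X_s)\,dB_s+\lim_{\eps\downarrow0}\int_\eps^tb(\X_s)\,ds\qquad\text{for all }t>0 .
\end{equation}
\end{proposition}

\begin{proof}
Since $|b|\in L^1(\mu)$, formula \eqref{entrance} shows that $s\mapsto b(\X_s)$ is almost surely locally integrable on $(0,\infty)$. Put
\[
N_t^\eps:=\X_{t\vee\eps}-\X_\eps-\int_\eps^{t\vee\eps}b(\X_s)\,ds .
\]
Lemma~\ref{lemmart} remains true under $\pi_\eps^x(\X_0)\PP_\mu$, because the density is square integrable and depends only on $\X_0$. By \eqref{entrance} and the Markov property, $N^\eps$ is thus a continuous $(\mathcal F_t)$-martingale under $\PP_x$ with bracket $\int_\eps^{t\vee\eps}A(\X_s)\,ds$. For $\eps'<\eps$ we have $N_t^{\eps'}-N_t^\eps=N^{\eps'}_{t\wedge\eps}$, so Doob's inequality gives
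\[
\EE_x\sup_{t\ge0}|N_t^{\eps'}-N_t^\eps|^2\le4d\,\eps .
\]
Hence $N^\eps$ converges to a continuous martingale $N$ with $N_0=0$ and bracket $\int_0^tA(\X_s)\,ds$. Almost surely $N_t-N_\eps=N_t^\eps$ for all $0<\eps\le t$, since both sides are continuous in $(\eps,t)$. Letting $\eps\downarrow0$, we obtain $\int_\eps^tb(\X_s)\,ds\to\X_t-x-N_t$.

Now adjoin an independent Brownian motion $\widetilde B$ and set $B:=N+\int_0^\cdot(I-A(\X_s))\,d\widetilde B_s$. Since $A$ is an orthogonal projection, $B$ has bracket $tI$ and is a Brownian motion by L\'evy's theorem. For the same reason $\int(I-A(\X))\,dN$ has bracket zero, and therefore $\int A(\X)\,dB=\int A(\X)\,dN=N$.
\end{proof}

The last assumption of \cite{GV14} turns the limit in \eqref{solution} into an ordinary integral.

\begin{condition}\label{condint}
We have $|b_0|\in L^p_{\rm loc}(\cO_1;\mu)$ for some $p\in[2,\infty)$ with $p>d/2$.
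\end{condition}

\begin{lemma}\label{lemdrift}
Under Condition~\ref{condint}, $\int_0^t(|b_0|+|b|)(\X_s)\,ds<\infty$ for all $t>0$, $\PP_x$-almost surely for every $x\in\cO_1$.
\end{lemma}

\begin{proof}
Away from $s=0$ integrability follows from \eqref{entrance}, as above. The path stays in $K_x$ for a positive time, and $2b-b_0$ is bounded on $K_x$. So it suffices to treat $g:=\one_{K_x}|b_0|\in L^p(\mu)$. By \eqref{entrance},
\[
\EE_x\int_\eps^\infty e^{-s}g(\X_s)\,ds\le\int\pi_\eps^x\,G_1g\,d\mu\le\|G_1g\|_{L^\infty(\mu)}\qquad\text{for all }\eps>0 .
\]
It remains to show that the nonnegative function $u:=G_1g$ is essentially bounded.

Let $\nu:=g\mu$ and $p':=p/(p-1)$. As $p>d/2$, there is $q>2$ with $\frac1{qp'}>\frac12-\frac1d$. We use the Sobolev inequality on $K_x\cap\Omega$ and, if $\delta=1$, on $K_x\cap\Gamma$. If $\delta=0$, then $g$ vanishes on $\Gamma$. In both cases H\"older's inequality gives
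\[
\int|v|^q\,d\nu\le\|g\|_{L^p(\mu)}\,\|\one_{\{g>0\}}v\|^q_{L^{qp'}(\mu)}\le C\,\E_1(v,v)^{q/2},\qquad v\in D(\E).
\]
For $l\ge0$ let $v_l:=(u-l)^+$ and $\zeta(l):=\int v_l\,d\nu=\int_l^\infty\nu(u>s)\,ds<\infty$. Since $Dv_l=\one_{\{u>l\}}Du$ and $v_l^2\le uv_l$, we have
\[
\E_1(v_l,v_l)\le\E_1(u,v_l)=\zeta(l).
\]
Consequently, for almost every $l$,
\[
\zeta(l)\le\|v_l\|_{L^q(\nu)}\,\nu(u>l)^{1-1/q}\le C\,\zeta(l)^{1/2}\,(-\zeta'(l))^{1-1/q}.
\]
With $\tau:=q/(2q-2)<1$ this says that $(\zeta^{1-\tau})'\le-1/C$ as long as $\zeta>0$. Hence $\zeta(l)=0$ for some finite $l$. Then $\E_1(v_l,v_l)=0$, that is, $u\le l$ holds $\mu$-a.e.
\end{proof}

\subsection{Ergodicity and occupation time}

\begin{proposition}\label{propergo}
Let $U$ be a connected component of $\cO_1$ and let $f$ be bounded and measurable. Then, for every $x\in U$,
\[
\lim_{t\to\infty}\frac1t\int_0^tf(\X_s)\,ds=\frac1{\mu(U)}\int_Uf\,d\mu\qquad\PP_x\text{-almost surely.}
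\]
\end{proposition}

\begin{proof}
The set $U$ is open in $\cO$, and a continuous path in $\cO_1$ can neither enter nor leave it. Let $Y:=\limsup_{t\to\infty}\frac1t\int_0^tf(\X_s)\,ds$ and $h(x):=\EE_xY$. From $Y\circ\Theta_t=Y$ we get $p_th=h$ for all $t>0$. So $h$ is continuous, $h\in D(L)$ with $Lh=0$, and $\E(h,h)=0$. Thus $\nabla h=0$ on $\Omega\cap\cO_1$. It follows that $h$ is constant on each $K_x$, and hence equal to a constant $h_U$ on $U$. By martingale convergence, for $x\in U$,
\[
Y=\lim_{t\to\infty}\EE_x[Y\mid\mathcal F_t]=\lim_{t\to\infty}h(\X_t)=h_U\qquad\PP_x\text{-almost surely.}
\]
Under $\PP_\mu$ the upper limit defining $Y$ is almost surely a limit, by Birkhoff's theorem. Therefore
\[
h_U\,\mu(U)=\EE_\mu[\one_U(\X_0)Y]=\lim_{t\to\infty}\frac1t\int_0^t\EE_\mu[(\one_Uf)(\X_s)]\,ds=\int_Uf\,d\mu .
\]
The same argument for $-f$ identifies the lower limit.
\end{proof}

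\begin{theorem}\label{main}
Assume Conditions~\ref{condcont} and \ref{condcap}. Then there is a conservative diffusion process $\mathbf M=((\X_t)_{t\ge0},(\PP_x)_{x\in\cO_1})$ with state space $\cO_1$ and the following properties.
\begin{enumerate}
\item The Dirichlet form of $\mathbf M$ is $(\E,D(\E))$ on $L^2(\cO_1;\mu)$.
\item For $t>0$ and every $p\ge2$, the transition semigroup satisfies $p_t(\mathcal L^p(\cO_1;\mu))\subset C(\cO_1)$. In particular, $p_t(\mathcal B_b(\cO_1))\subset C(\cO_1)$.
\item For every $x\in\cO_1$ the process is a weak solution of \eqref{SDE} under $\PP_x$, that is,
\[
\X_t=x+\int_0^tA(\X_s)\,dB_s+\int_0^tb(\X_s)\,ds,\qquad t\ge0 .
\]
Under Condition~\ref{condint}, each drift term in \eqref{SDE} is almost surely absolutely integrable on bounded time intervals. Without it, the last integral exists as an improper integral at $0$.
\item If the component $U$ of $\cO_1$ containing $x$ meets $\Gamma$, then $\PP_x$-almost surely
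\[
\lim_{t\to\infty}\frac1t\int_0^t\one_\Gamma(\X_s)\,ds=\frac{\mu(U\cap\Gamma)}{\mu(U)}>0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathbf M$ be the process of Proposition~\ref{propprocess}. Assertions (i) and (ii) follow from Corollary~\ref{corkernel}, because $\mu(\Xi)=0$ and $\mu$ is finite. Assertion (iii) is Proposition~\ref{propSDE} combined with Lemma~\ref{lemdrift}, since each drift term is bounded by $C+|b_0|+|b|$. For (iv), take $f=\one_\Gamma$ in Proposition~\ref{propergo}. The limit is positive because $U\cap\Gamma$ is a nonempty open subset of $\Gamma$ on which $\beta>0$.
\end{proof}

\begin{remark}\label{remzero}
In \cite{GV14} the excluded set is written as $\{\varrho=0\}$ with $\varrho=\one_\Omega\alpha+\one_\Gamma\beta$. The proof there uses that $\alpha$ is locally bounded away from zero on the complement of this set, up to the boundary (see \cite[Remark~5.7]{GV14}). This amounts to reading $\{\varrho=0\}$ as $\Xi$, and with this reading Theorem~\ref{main} contains \cite[Theorem~5.9]{GV14}.

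The zeros of $\alpha$ on $\Gamma$ cannot be admitted to the state space. Let $\Omega=(0,1)$, $\delta=0$, $\alpha(x)=x^2$ and $\beta=1$. Then Condition~\ref{condcont} holds, $|b_0|\in L^2(\mu)$, and $\varrho$ has no zero in $[0,1]$. The functions $f_k(x)=((1-kx)^+)^2$ converge to $\one_{\{0\}}$ in $L^2(\mu)$, and $\E(f_k,f_k)\le1/k$. Hence $T_t\one_{\{0\}}=\one_{\{0\}}$. Since $\mu(\{0\})>0$, this function has no version which is continuous on $[0,1]$.
\end{remark}

\end{document}
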